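\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}

\title[A short proof of the pseudo-junta theorem]{A short proof of the structure theorem for Boolean functions with small total influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatami proved that on an arbitrary product probability space, a Boolean function of total influence $I$ is $\epsilon$-close to a pseudo-junta of size $\exp(O(\lceil I\rceil^3/\epsilon^3))$. We give a short proof, with the bound $\exp(O(\lceil I\rceil/\epsilon))$. The only outside result that it needs is Bonami's inequality on the uniform cube.

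The proof follows the outline of a recent argument for the $p$-biased cube communicated by Filmus and Minzer. By working with two independent copies of the input, it avoids global hypercontractivity and treats all product spaces at once.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} influence, pseudo-junta, symmetrization, Boolean function.

\section{Introduction}

A \emph{Boolean} function is one that takes values in $\{0,1\}$. When its variables are independent, the influence of a variable is the chance that drawing this variable afresh changes the value of the function. The sum of these chances is the total influence. A central problem in the analysis of Boolean functions is to describe the functions for which this sum stays bounded as the number of variables grows.

Much of the interest in the problem comes from threshold phenomena. By the formula of Margulis~\cite{Mar} and Russo~\cite{Rus}, the total influence of an increasing property of random bits measures how fast its probability grows with the bias of the bits. A description of the functions of bounded total influence is therefore also a description of coarse thresholds.

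On the uniform cube the answer is Friedgut's junta theorem~\cite{Fri98}, which builds on the work of Kahn, Kalai and Linial~\cite{KKL}. For small bias, Friedgut~\cite{Fri99} treated graph properties, and Bourgain~\cite{Bou} obtained a partial description without symmetry. Hatami~\cite{Hat} then gave an answer for every product space, in terms of pseudo-juntas. His theorem has recently been used to settle two conjectures of Friedgut, on approximation by narrow DNFs~\cite{LM} and on influential coalitions~\cite{CG}.

Our aim is to give a short and self-contained proof of Hatami's theorem in its full generality.

\subsection{Notations and definitions}

Let $X$ be any probability space and let $[n]=\{1,\ldots,n\}$. The space $X^n$ carries the product $\sigma$-algebra and the product measure. All integrals and norms are taken with respect to probability measures. We write $x_S$ for the restriction of $x\in X^n$ to $S\subseteq[n]$, and we regard a function on $X^S$ as a function on $X^n$ that ignores the other coordinates. The indicator of a statement $P$ is $1_{[P]}$.

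For a measurable $f:X^n\to\{0,1\}$, put
\[
I_f(i):=\Pr[f(x)\ne f(x')],\qquad I_f:=\sum_{i=1}^n I_f(i),
\]
where $x$ is a random point of $X^n$ and $x'$ is obtained from $x$ by resampling its $i$-th coordinate independently. These are the \emph{influence} of the $i$-th variable and the \emph{total influence}. The \emph{$p$-biased cube} is the case $X=\{0,1\}$ in which $1$ has probability $p$.

\section{Main results}

Friedgut's junta theorem says that on the uniform cube, $f$ is $\epsilon$-close to a function of $e^{O(I_f/\epsilon)}$ coordinates. No bound of this kind holds for all product spaces.

\begin{example}
On the $p$-biased cube with $p=1/n$, the function $x_1\vee\cdots\vee x_n$ has total influence at most $2$. For large $n$, it is far from every function of boundedly many coordinates. It is nevertheless determined by the set $\{i:x_i=1\}$, whose expected size is $1$.
\end{example}

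Hatami's definition lets the relevant coordinates vary with the input, provided that they are selected by local rules. Given a family $\cJ=\{J_S\}_{S\subseteq[n]}$ of measurable functions $J_S:X^S\to\{0,1\}$, put
\[
J_\cJ(x):=\bigcup_{S:\,J_S(x)=1}S .
\]
Let $\cF_\cJ$ be the $\sigma$-algebra generated by $x\mapsto (J_\cJ(x),x_{J_\cJ(x)})$, viewed as a map into the disjoint union of the spaces $X^A$, $A\subseteq[n]$. We say that $\cJ$ has \emph{arity} at most $k$ if $J_S\equiv0$ whenever $|S|>k$.

\begin{definition}[\cite{Hat}]
A Boolean function on $X^n$ is a \emph{$K$-pseudo-junta} if it is $\cF_\cJ$-measurable for some $\cJ$ with $\int|J_\cJ(x)|\,dx\le K$.
\end{definition}

Hatami observed that a $K$-pseudo-junta has total influence at most $2K$. His main theorem is the converse: every $f$ is within $\epsilon$ of a $K$-pseudo-junta with $K=e^{10^{15}\epsilon^{-3}\lceil I_f\rceil^3}$. For the $p$-biased cube he gave a separate proof with $K=e^{10^{10}\epsilon^{-2}\lceil I_f\rceil^2}$. Both proofs import an estimate from~\cite{Bou}.

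The simplest earlier argument known to us is in the note communicated by Filmus and Minzer~\cite{FM}. It concerns the $p$-biased cube, where it gives the bound $e^{O(\lceil I_f\rceil/\epsilon)}$ and also the finer structure of a decision list. It rests on the global hypercontractive inequality of Keevash, Lifshitz, Long and Minzer~\cite{KLLM}. The note remarks that similar results can be obtained on more general product domains, and omits the details.

We prove the following statement.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a probability space, let $f:X^n\to\{0,1\}$ be measurable, and let $\epsilon>0$. Then $\|f-h\|_1\le\epsilon$ for some $e^{250\lceil I_f\rceil/\epsilon}$-pseudo-junta $h:X^n\to\{0,1\}$. The family $\cJ$ that defines $h$ can be taken to have arity at most $13\lceil I_f\rceil/\epsilon$.
\end{theorem}

This implies both of Hatami's bounds when $\epsilon\le1$. When $\epsilon>1$, all three statements hold with $h\equiv0$.

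The idea is as follows. To obtain a pseudo-junta, one would like to cut off each term $F_S(x)$ of the Walsh expansion of $f$ so that it is rarely nonzero. Such a cutoff destroys orthogonality, and much of the work in~\cite{Hat} goes into the resulting cross terms. We write $F_S(x)$ as the average over $y\in X^n$ of a function $D_S(x,y)$ that changes sign when $x_i$ and $y_i$ are exchanged, for any $i\in S$. A cutoff that is invariant under these exchanges preserves the sign changes, so the cross terms vanish. The same exchanges form a uniform cube, on which Bonami's inequality bounds the loss from the cutoff.

Several ingredients come from earlier work. The outline of truncating the degree, pruning the expansion and then sampling a few points $y$ is that of~\cite{FM}. On the $p$-biased cube our functions $D_S$ are exactly the ones sampled there. Sampling of this kind is known as Maurey's empirical method~\cite{Pis}. Lemma~\ref{lem:cube} is the basic estimate of~\cite{KKL,Fri98}. The use of random signs to bring hypercontractivity to general product spaces goes back to Bourgain~\cite{Bou} (see also \cite[Chapter~10]{OD} and~\cite{Hop}), and Dinur, Filmus and Harsha~\cite{DFH} study the biased cube by covering it with uniform cubes. Our contribution is the symmetric cutoff in Step~III of the proof and its analysis through the two copies of the input.

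\begin{remark}
On the $p$-biased cube with $p\le1/2$, Hatami's functions $J_S$ are increasing, which matters in applications. For a family $\cJ$ of arity at most $k$, this can be arranged at the cost of a factor $4^k$. Let $J'_S(x):=\max_{z\le x_S}J_S(z)$. Then $J'_S\ge J_S$, and so $\cF_\cJ\subseteq\cF_{\cJ'}$. Obtain $\tilde x$ from a random point $x$ by resampling each coordinate independently with probability $1/2$. Given $x$ and any $z\le x_S$, we have $\tilde x_S=z$ with probability at least $4^{-|S|}$. Hence $\Pr[i\in J_\cJ(\tilde x)]\ge4^{-k}\Pr[i\in J_{\cJ'}(x)]$ for every $i$. Since $\tilde x$ is again $p$-biased, summing over $i$ gives $\int|J_{\cJ'}|\le4^k\int|J_\cJ|$.
\end{remark}

\section{Generalized Walsh expansion}

We recall Hoeffding's expansion~\cite{Hoe} (see also \cite[Chapter~8]{OD}) and record two elementary estimates. Let $Y$ be a probability space and let $u:Y^n\to\mathbb R$ be bounded and measurable. We shall use both $Y=X$ and $Y=X\times X$.

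Let $P_i$ be the operator that integrates out the $i$-th coordinate. Then $\Pi_S:=\prod_{i\notin S}P_i$ is conditional expectation given the coordinates in $S$. Define
\begin{equation}\label{eq:walsh}
U_S:=\prod_{i\in S}(\mathrm{Id}-P_i)\,\Pi_Su=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\Pi_Tu .
\end{equation}
M\"obius inversion gives $\Pi_Su=\sum_{T\subseteq S}U_T$, and in particular $u=\sum_SU_S$. The $P_i$ are commuting orthogonal projections, so $U_S$ is orthogonal to every function that ignores some coordinate in $S$. Thus the $U_S$ are pairwise orthogonal, and $\|u\|_2^2=\sum_S\|U_S\|_2^2$.

For a Boolean function $f=\sum_SF_S$ we have $I_f(i)=2\|f-P_if\|_2^2=2\sum_{S\ni i}\|F_S\|_2^2$, and therefore
\begin{equation}\label{eq:inf}
I_f=2\sum_S|S|\,\|F_S\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:max}
For every $k\ge0$, we have $\int\max_{|S|\le k}(\Pi_Su)^2\le2^k\|u\|_2^2$.
\end{lemma}

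\begin{proof}
If $|S|\le k$, then $\Pi_Su$ is a sum of at most $2^k$ of the functions $U_T$. By Cauchy--Schwarz, $(\Pi_Su)^2\le2^k\sum_{T\subseteq[n]}U_T^2$ at every point. The right side does not depend on $S$, and its integral is $2^k\|u\|_2^2$.
\end{proof}

On the uniform cube $\{-1,1\}^n$ the expansion is the Fourier expansion $g=\sum_S\widehat g(S)\chi_S$, where $\chi_S(\omega)=\prod_{i\in S}\omega_i$. Write $\omega^i$ for $\omega$ with its $i$-th sign reversed. \emph{Bonami's inequality} (\cite{Bon}; see \cite[Section~9.1]{OD}) states that
\[
\|v\|_4\le3^{k/2}\|v\|_2
\]
for every $v:\{-1,1\}^n\to\mathbb R$ such that $\widehat v(S)=0$ whenever $|S|>k$.

\begin{lemma}\label{lem:cube}
Let $g:\{-1,1\}^n\to\{0,1\}$, let $i\in[n]$, and put $q:=\Pr[g(\omega)\ne g(\omega^i)]$. Then
\[
\sum_{S\ni i,\ |S|\le k}\widehat g(S)^2\le3^kq^{3/2}.
\]
\end{lemma}

\begin{proof}
The function $u(\omega):=\frac12(g(\omega)-g(\omega^i))=\sum_{S\ni i}\widehat g(S)\chi_S(\omega)$ is bounded by $1$ and is nonzero with probability $q$. Let $v$ be its part of degree at most $k$. The sum to be estimated is $\|v\|_2^2$, and the inequalities of H\"older and Bonami give
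\[
\|v\|_2^2=\int uv\le\|u\|_{4/3}\|v\|_4\le q^{3/4}\,3^{k/2}\|v\|_2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

If $\epsilon>1$ or $I_f=0$, we may take $h$ constant and all $J_S\equiv0$; in the second case $f$ is almost everywhere constant by~\eqref{eq:inf}. So assume that $\epsilon\le1$ and $I_f>0$. The constants in the proof are
\[
C:=\lceil I_f\rceil,\qquad k:=\lceil12C/\epsilon\rceil\le 13C/\epsilon,\qquad\delta:=24^{-2k},\qquad m:=8^k .
\]

\subsection{Step I: High frequencies}

Let $f=\sum_SF_S$ be the generalized Walsh expansion of $f$, and put $f_0:=\sum_{|S|\le k}F_S$. By~\eqref{eq:inf},
\begin{equation}\label{eq:high}
\|f-f_0\|_2^2\le\frac{I_f}{2k}.
\end{equation}

\subsection{Step II: Two copies of the input}

We regard a pair $\xi=(x,y)$ of points of $X^n$ as a point of $(X\times X)^n$, with $i$-th coordinate $\xi_i=(x_i,y_i)$. For $\omega\in\{-1,1\}^n$, let $z(\omega)\in X^n$ have $i$-th coordinate $x_i$ if $\omega_i=1$, and $y_i$ if $\omega_i=-1$. Each $\xi$ then gives a Boolean function $g_\xi(\omega):=f(z(\omega))$ on the uniform cube. Define
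\[
c_S(\xi):=\widehat{g_\xi}(S),\qquad q_i(\xi):=\Pr_\omega[g_\xi(\omega)\ne g_\xi(\omega^i)],\qquad D_S:=2^{|S|}\,\Pi_Sc_S .
\]
Here $\Pi_S$ acts on $(X\times X)^n$, so $D_S$ depends only on $x_S$ and $y_S$.

For fixed $\omega$ and random $\xi$, the point $z(\omega)$ is a random point of $X^n$, and $z(\omega^i)$ is the same point with its $i$-th coordinate resampled. Hence
\begin{equation}\label{eq:q}
\int q_i=I_f(i).
\end{equation}
Next fix $\omega$ and let $T:=\{i\in S:\omega_i=1\}$. Integrating $f(z(\omega))$ over all variables except $x_S$ gives $\Pi_Tf(x)$, and $\chi_S(\omega)=(-1)^{|S\setminus T|}$. For uniform $\omega$, each $T\subseteq S$ occurs with probability $2^{-|S|}$. So~\eqref{eq:walsh} gives
\begin{equation}\label{eq:average}
\int D_S(x,y)\,dy=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\Pi_Tf(x)=F_S(x).
\end{equation}

Let $\sigma_i$ be the measure-preserving map that exchanges $x_i$ and $y_i$. Call a bounded measurable function of $\xi$ \emph{$S$-odd} if it depends only on $\xi_S$ and changes sign under $\sigma_i$ for every $i\in S$. \emph{If $S\ne T$, then an $S$-odd function and a $T$-odd function are orthogonal}, because their product changes sign under $\sigma_i$ for any $i\in S\triangle T$.

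Since $g_{\sigma_i\xi}(\omega)=g_\xi(\omega^i)$, the map $\sigma_i$ leaves every $q_j$ unchanged, and it changes the sign of $c_S$ when $i\in S$. Moreover, composition with $\sigma_i$ commutes with $\Pi_S$ for $i\in S$. Thus $D_S$ is $S$-odd, while each $\Pi_Sq_j$ is invariant under $\sigma_i$ for all $i\in S$.

\subsection{Step III: The cutoff}

For $|S|\le k$, we keep the term $D_S$ at the points where every variable in $S$ has large conditional influence. That is, we set
\[
a_S:=\prod_{i\in S}1_{[\Pi_Sq_i>\delta]},\qquad G:=\sum_{|S|\le k}a_SD_S,\qquad R:=\sum_{|S|\le k}(1-a_S)D_S,
\]
with $a_\emptyset=1$. Let $M(\xi)$ be the union of the sets $S$ with $|S|\le k$ and $a_S(\xi)=1$.

\begin{lemma}\label{lem:cutoff}
We have
\[
\text{\rm(a)}\ \ \|G\|_2^2\le4^k,\qquad
\text{\rm(b)}\ \ \|R\|_2^2\le12^k\sqrt\delta\,I_f,\qquad
\text{\rm(c)}\ \ \int|M|\le2^k\delta^{-2}I_f .
\]
\end{lemma}

\begin{proof}
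By Step~II, both $a_SD_S$ and $(1-a_S)D_S$ are $S$-odd. So the sums that define $G$ and $R$ are orthogonal sums.

(a) Since $\Pi_S$ is a contraction, and $\sum_Sc_S(\xi)^2=\|g_\xi\|_2^2\le1$ for every $\xi$,
\[
\|G\|_2^2\le\sum_{|S|\le k}\|D_S\|_2^2\le4^k\int\sum_Sc_S^2\le4^k .
\]

(b) Let $i\in S$ and $|S|\le k$. By Lemma~\ref{lem:cube}, $c_S$ vanishes wherever $q_i$ does, and at such points we read $c_S^2/\sqrt{q_i}$ as $0$. The Cauchy--Schwarz and Jensen inequalities give
\[
(\Pi_Sc_S)^2\le\Pi_S\big(\sqrt{q_i}\big)\cdot\Pi_S\Big(\frac{c_S^2}{\sqrt{q_i}}\Big)\le\sqrt{\Pi_Sq_i}\cdot\Pi_S\Big(\frac{c_S^2}{\sqrt{q_i}}\Big).
\]
Wherever $a_S=0$, some $i\in S$ has $\Pi_Sq_i\le\delta$. Therefore
\[
(1-a_S)D_S^2\le4^k\sqrt\delta\,\sum_{i\in S}\Pi_S\Big(\frac{c_S^2}{\sqrt{q_i}}\Big).
\]
Integrate and sum over $S$. Applying Lemma~\ref{lem:cube} to each $g_\xi$, and then~\eqref{eq:q}, we get
\[
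\|R\|_2^2\le4^k\sqrt\delta\,\sum_{i=1}^n\int\sum_{S\ni i,\ |S|\le k}\frac{c_S^2}{\sqrt{q_i}}
\le4^k\sqrt\delta\,\sum_{i=1}^n\int3^kq_i=12^k\sqrt\delta\,I_f .
\]

(c) If $i\in M(\xi)$, then $\max_{|S|\le k}\Pi_Sq_i(\xi)>\delta$. Markov's inequality, Lemma~\ref{lem:max} and $0\le q_i\le1$ give
\[
\Pr[i\in M(\xi)]\le2^k\delta^{-2}\int q_i^2\le2^k\delta^{-2}I_f(i).
\]
Now sum over $i$.
\end{proof}

\subsection{Step IV: The sigma algebra}

Given points $y^1,\ldots,y^m\in X^n$, define
\[
w(x):=\frac1m\sum_{j=1}^mG(x,y^j),\qquad J_S(x):=\max_{1\le j\le m}a_S(x,y^j)\quad\text{for }|S|\le k,
\]
and put $J_S\equiv0$ for $|S|>k$. Each $J_S$ depends only on $x_S$. The family $\cJ=\{J_S\}$ has arity at most $k$, and
\begin{equation}\label{eq:union}
J_\cJ(x)=\bigcup_{j=1}^mM(x,y^j).
\end{equation}

The function $w$ is $\cF_\cJ$-measurable. Indeed, it is a linear combination of the functions $t(x)=a_S(x,y^j)D_S(x,y^j)$. Each of these depends only on $x_S$ and vanishes unless $S\subseteq J_\cJ(x)$. So $t(x)=t(x_S)1_{[S\subseteq J_\cJ(x)]}$, which is a measurable function of $(J_\cJ(x),x_{J_\cJ(x)})$.

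\subsection{Step V: Finishing the proof}

Choose $y^1,\ldots,y^m$ independently at random, and write $\Ex$ for the expectation over this choice. For fixed $x$, the value $w(x)$ has mean $\overline G(x):=\int G(x,y)\,dy$ and variance at most $\frac1m\int G(x,y)^2\,dy$.

By~\eqref{eq:average}, $f_0(x)-\overline G(x)=\int R(x,y)\,dy$. This function has $L_2$ norm at most $\|R\|_2$. It is also a sum of functions of at most $k$ coordinates each, so it is orthogonal to $f-f_0$. Using~\eqref{eq:high}, Lemma~\ref{lem:cutoff}(a),(b) and $2^k\ge2k$, we obtain
\[
\Ex\,\|f-w\|_2^2\le\|f-f_0\|_2^2+\|R\|_2^2+\frac{\|G\|_2^2}{m}
\le\frac{I_f}{2k}+\frac{I_f}{2^k}+\frac1{2^k}\le\frac{3C}{2k}\le\frac\epsilon8 .
\]
By~\eqref{eq:union} and Lemma~\ref{lem:cutoff}(c),
\[
\Ex\int|J_\cJ|\le m\,2^k\delta^{-2}I_f=48^{4k}I_f .
\]
A nonnegative random variable exceeds twice its mean with probability less than $1/2$. So we can fix $y^1,\ldots,y^m$ for which both
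\[
\|f-w\|_2^2\le\frac\epsilon4\qquad\text{and}\qquad\int|J_\cJ|\le2I_f\,48^{4k}\le k\,e^{16k}\le e^{17k}\le e^{250C/\epsilon}.
\]
Let $h:=1_{[w>1/2]}$. This Boolean function is $\cF_\cJ$-measurable, so it is an $e^{250C/\epsilon}$-pseudo-junta. Wherever $h\ne f$ we have $|f-w|\ge1/2$, and hence $\|f-h\|_1\le4\|f-w\|_2^2\le\epsilon$. \qed

\section{Concluding remarks}

\begin{itemize}
\item On the $p$-biased cube, with $\widehat f(S)$ denoting the $p$-biased Fourier coefficients,
\[
D_S(x,y)=\widehat f(S)\prod_{i\in S}\frac{x_i-y_i}{\sqrt{p(1-p)}} .
\]
In this case the sampling in Steps~IV and~V is that of~\cite{FM}, and Lemma~\ref{lem:cutoff} takes the place of the appeal to global hypercontractivity. The passage from pseudo-juntas to DNFs and decision lists in~\cite{LM,FM} needs further arguments, which we have not addressed.

\item Theorem~\ref{thm:main} contains Friedgut's junta theorem, with the bound $e^{O(\lceil I_f\rceil/\epsilon)}$. On the uniform cube, if $\cJ$ has arity at most $k$, then a coordinate that lies in $J_\cJ(x)$ for some $x$ does so with probability at least $2^{-k}$. So $h$ depends on at most $2^k\int|J_\cJ|$ coordinates.

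\item The proof does not use that the coordinates are identically distributed. It applies without change to a product $X_1\times\cdots\times X_n$ of different probability spaces.
\end{itemize}

\end{document}
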